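# Closed Reeb orbits on locally homogeneous contact manifolds

Claude

*Autonomous unpublished manuscript*

Let M denote a compact manifold of any odd dimension with a locally homogeneous contact structure. It is proved here that the Weinstein conjecture holds for this structure: every contact form that defines it, homogeneous or not, has a closed Reeb orbit. The main step finds a closed orbit for any contact form that is invariant, on a covering space, under a proper action of a non-trivial connected Lie group that contains the deck group. Nothing is assumed about the structure of the group or the dimension of its orbits.

## 1. Introduction

Taubes proved in [T1] that every Reeb vector field on a compact 3-manifold has a closed orbit, as conjectured by Weinstein [W]. His proof needs an estimate for the spectral flow of Dirac operators, and he extended that estimate to all odd dimensions in [T2]. The estimate has since been sharpened; see [Ts], [S] and [DL]. Its application to closed orbits has not been extended. This note obtains the closed orbits in all dimensions, by other means, for contact manifolds with a continuous symmetry on a covering space.

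Let M denote a compact, connected manifold without boundary, of odd dimension n ≥ 3. A 1-form a is a *contact form* if a ∧ (da)^{(n−1)/2} is nowhere zero. Its kernel, ξ, is the *contact structure*. Its *Reeb vector field*, R, is defined by da(R, ·) = 0 and a(R) = 1. The flow of R is denoted by φ_t.

Let M̃ → M denote a connected, regular covering with deck group Γ. A *symmetry group* is a connected Lie group, G, of positive dimension that acts smoothly, properly and effectively on M̃ and contains a finite index subgroup of Γ. A form or a plane field on M is said to be *invariant* when G preserves its lift to M̃. A contact structure is *locally homogeneous* when it is invariant under a transitive symmetry group. This is the case if M has a Riemannian metric such that the isometries of the universal cover that preserve ξ act transitively.

**Theorem 1:** *A contact form on M that is invariant under a symmetry group has a closed Reeb orbit.*

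When the group is transitive, the form need not have any symmetry.

**Theorem 2:** *Let ξ denote a locally homogeneous contact structure on M. Then every contact form with kernel ξ has a closed Reeb orbit.*

The Weinstein conjecture is known in higher dimensions for various other classes, among them the contact type hypersurfaces in ℝ^{n+1} (see [V]) and the overtwisted structures (see [AH] and [BEM]). The earlier results that are closest to Theorem 2 treat particular groups.

- Boothby and Wang [BW] proved that an invariant Reeb flow on a compact homogeneous space is periodic. Albers, Fuchs and Merry [AFM] proved the conjecture for every contact structure that has a periodic Reeb flow.
- The unit cotangent bundles of the compact, rank one, locally symmetric spaces are classical cases.
- Massot, Niederkrüger and Wendl [MNW] use number fields to construct invariant contact structures on solvmanifolds.

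Theorem 2 needs no classification of the groups that can occur. Here is a family of examples whose groups are neither solvable nor reductive. Give SL(d; ℝ) × Mat(d; ℝ) the contact form tr(p dx). The group SL(d; ℝ) ⋉ Mat(d; ℝ) preserves it and acts simply transitively by (g, y)·(p, x) = (pg^{-1}, gx + y). An order in a central division algebra over ℚ of degree d that splits over ℝ supplies a cocompact lattice.

The theorems do not follow from the local geometry. Write an element of SL(2; ℝ) ⋉ ℝ² as (u, w, x), with u and w the columns of the matrix. The left-invariant form det(u, dx) + det(w, dw) is a contact form, and its Reeb flow covers the horocycle flow. The latter has no closed orbits on any compact quotient of SL(2; ℝ). Thus, only the absence of a cocompact lattice in this group stands in the way of a counterexample. Theorem 1 says that no other group provides one.

What follows relates the theorems to [T2].

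**Corollary 3:** *Suppose that M is a Riemannian Spin_ℂ manifold and that a is a real 1-form that is invariant under a transitive symmetry group. If the Dirac spectral flow from a connection A₀ to A₀ + ira is not o(r^{(n+1)/2}) as r → ∞, then a is a contact form, and every contact form with the same kernel has a closed Reeb orbit.*

Indeed, by Theorem 2 of [T2], the assumption implies that a ∧ (da)^{(n−1)/2} has non-zero integral. This form is invariant, so it is nowhere zero and Theorem 2 applies. The horocycle flow shows that closed characteristics of da can be absent when the integral vanishes.

The results here fall short of the Weinstein conjecture in higher dimensions, which remains open. They also leave open the case of a non-invariant form when G is not transitive.

The rest of this section reduces Theorem 1 to a search for critical points, and Section 2 finds them. Section 3 explains how to pass from an invariant form to an arbitrary one, and Section 4 completes the proofs.

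### a) Symmetries and Reeb orbits

Closed orbits on a finite cover project to closed orbits on M. Assume therefore from now on that Γ ⊂ G. Fix a compact set D ⊂ M̃ with ΓD = M̃. The subgroup Γ is discrete. It is also cocompact, since {g : gx ∈ D} is compact for any given x, and the Γ-translates of this set cover G. Give M̃ the pull-back of a metric on M.

Let a denote an invariant contact form. For X in the Lie algebra 𝔤, use X* to denote the vector field that generates the action of exp(tX), and set f_X = a(X*). The invariance of a implies that

$$f_X(gx) = f_{\mathrm{Ad}(g^{-1})X}(x) \quad\text{and}\quad df_X = -\,da(X^*,\cdot). \tag{1.1}$$

Since a is a contact form and M is compact, there is a constant c₀ such that

$$|X^*| \le c_0\,(|f_X| + |df_X|). \tag{1.2}$$

In particular, f_X is not identically zero when X ≠ 0. Moreover, a critical point of f_X with value zero is a zero of X*. Stabilizers are compact, so such a point can exist only if X lies in the Lie algebra of a compact subgroup.

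Suppose that x is a critical point of f_X. By (1.1), each point exp(tX)x is critical with the same value, and X* = f_X R at these points. Thus,

$$\exp(tX)\,x = \varphi_{t f_X(x)}(x). \tag{1.3}$$

This is the familiar description of relative equilibria as critical points of a momentum. If exp(X) ∈ Γ and f_X(x) ≠ 0, then (1.3) gives a closed orbit on M. By (1.1), it is enough to find such a critical point for a conjugate of X. The difficulty is that f_X is usually unbounded, and that only countably many conjugacy classes of X are of use.

### b) The closed orbits to be found

Theorem 2 requires the following, more precise, version of Theorem 1.

**Proposition 1.1:** *Let a denote an invariant contact form. There exist x ∈ M̃, T > 0 and γ ∈ Γ such that φ_T(x) = γx, and such that one of the following holds:*

1. *γ is central in G.*
2. *Ad(γ) is diagonalizable over ℂ and has an eigenvalue of modulus greater than 1.*
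3. *γ ≠ 1, and γ lies in a closed, normal subgroup A ⊂ G that is isomorphic to a vector space and meets Γ in a lattice.*

The proof has three cases. In the first, G has a non-trivial compact, connected, normal subgroup. In the other two it has none, and it is either semisimple or has a non-trivial solvable radical.

The following published facts are used in the last two cases. Both assume that G has no non-trivial compact, connected, normal subgroup.

- **(L1)** If G is semisimple, then Ad(Γ) is a lattice in Ad(G), and Γ contains a finite index subgroup of the center of G; see Chapter V of [R]. Moreover, every Cartan subgroup of Ad(G) has a conjugate that meets Ad(Γ) in a cocompact subgroup. This is Theorem 2.8 in [PR].
- **(L2)** The group Γ meets the nilradical of G in a lattice. This is due to Mostow [Mo]; see also [G]. The hypothesis there is that no compact factor of a Levi subgroup acts trivially on the radical. It holds here because such a factor would be normal in G.

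## 2. Critical points

This section proves Proposition 1.1, with one subsection for each case.

### a) Groups with a compact normal subgroup

Let K ≠ 1 denote a compact, connected, normal subgroup. Take X ≠ 0 in its Lie algebra with exp(X) = 1. The identity component of Aut(K) consists of inner automorphisms, so the orbit Ad(G)X = Ad(K)X is compact.

The function (x, Y) → |f_Y(x)| on M̃ × Ad(G)X is Γ-invariant and not identically zero. It therefore attains a positive maximum, at (x, Y), say. Then x is a critical point of f_Y with non-zero value. Equation (1.3) gives the first alternative of Proposition 1.1 with γ = 1.

### b) Semisimple groups

Suppose that G is semisimple with no compact factor. Let B denote the Killing form, and define the equivariant map μ: M̃ → 𝔤 by f_X = B(μ, X). The plan is to maximize over a cocompact constraint set whose Lagrange multipliers can be removed by conjugation.

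*Step 1.* Among the parabolic subalgebras of 𝔤 that contain a value of μ, choose one, 𝔮, of least dimension. The case 𝔮 = 𝔤 is allowed. Write 𝔮 = 𝔩 ⊕ 𝔫 with 𝔩 a Levi factor and 𝔫 the nilradical, so that 𝔮 = 𝔫^⊥. Introduce

$$Z = \mu^{-1}(\mathfrak q) = \{x : f_W(x) = 0 \text{ for all } W \in \mathfrak n\}. \tag{2.1}$$

A non-zero W ∈ 𝔫 is ad-nilpotent, so it is not in the Lie algebra of a compact subgroup. It follows from (1.2) that df_W ≠ 0 along Z. Hence Z is a non-empty, closed submanifold whose conormal space is {df_W : W ∈ 𝔫}.

Let Q ⊂ G denote the preimage of the identity component of the normalizer of 𝔮 in Ad(G). It preserves Z, and it acts cocompactly on Z because G/Q is compact. It acts on 𝔩 = 𝔮/𝔫 by inner automorphisms. The 𝔩-component of μ is a Q-equivariant map ν: Z → 𝔩, and f_Y = B(ν, Y) on Z when Y ∈ 𝔩.

*Step 2.* No value of ν lies in a proper parabolic subalgebra 𝔮′ of 𝔩, since 𝔮′ ⊕ 𝔫 would then contradict the choice of 𝔮.

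Let 𝒳 denote the symmetric space of non-compact type that is associated to 𝔪 = [𝔩, 𝔩]. It is a point if 𝔪 is compact. The center of 𝔩 acts trivially on 𝒳, and the stabilizer in 𝔩 of a point at infinity is a proper parabolic subalgebra. Thus, the flow of ν(x) fixes no point at infinity. It has a fixed point in the closed ball that compactifies 𝒳, and so its Killing field has a zero, o(x) ∈ 𝒳.

This zero is unique and non-degenerate. Otherwise the flow would fix a geodesic pointwise, and with it the geodesic's endpoints. Consequently, o: Z → 𝒳 is smooth and Q-equivariant, and the centralizer of ν(x) in 𝔩 fixes o(x).

For y ∈ 𝒳, let 𝔨_y ⊂ 𝔩 denote the stabilizer. It is the sum of the center of 𝔩 and of 𝔨_y ∩ 𝔪, and B is negative definite on the latter. Fix x₁ ∈ Z and a maximal abelian subalgebra 𝔥 of 𝔨_{o(x₁)} that contains ν(x₁). By the preceding paragraph, 𝔥 is maximal abelian in 𝔩. It consists of semisimple elements, so it is a Cartan subalgebra of 𝔩, and hence of 𝔤.

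*Step 3.* By (L1), there is a lattice of full rank in 𝔥 whose exponential lies in a conjugate of Γ. Every non-empty open cone in 𝔥 meets this lattice. It is therefore possible to choose X in the lattice that is regular in 𝔤 and has the following additional property.

- If 𝔮 ≠ 𝔤, then ad(X) has an eigenvalue with non-zero real part. This can be arranged because the center of 𝔩 has a non-zero element with real eigenvalues.
- If 𝔮 = 𝔤, then B(ν(x₁), X) > 0. This can be arranged because B is definite on 𝔥 and ν(x₁) ≠ 0. Note here that 0 lies in a proper parabolic subalgebra.

*Step 4.* Let 𝒵 denote the set of pairs (x, mX), where x ∈ Z and m is an inner automorphism of 𝔩 with m·o(x₁) = o(x). This is a Q-equivariant fiber bundle over Z with compact fiber. The function (x, Y) → f_Y(x) = B(ν(x), Y) is Q-invariant on 𝒵, so it attains its maximum at some point (x₀, Y₀).

Set ν₀ = ν(x₀) and 𝔨 = 𝔨_{o(x₀)}. Both ν₀ and Y₀ lie in 𝔨. Variation along the fiber gives B([Y₀, ν₀], 𝔨) = 0. Since [Y₀, ν₀] lies in 𝔨 ∩ 𝔪, it vanishes. Therefore,

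$$B(\nu_0, [\mathfrak l, Y_0]) = 0. \tag{2.2}$$

A path x(t) in Z through x₀ lifts to a path (x(t), Y(t)) in 𝒵 through (x₀, Y₀), and Y′(0) ∈ [𝔩, Y₀]. By (2.2), the variation of Y contributes nothing to the derivative of f_{Y(t)}(x(t)) at t = 0. Thus df_{Y₀} annihilates the tangent space of Z at x₀. By Step 1, there exists W ∈ 𝔫 such that x₀ is a critical point of f_{Y₀+W} on M̃.

The element Y₀ is conjugate to X and so it is regular. Hence ad(Y₀) is invertible on 𝔫, and induction along the descending central series of 𝔫 gives Ad(exp 𝔫)Y₀ = Y₀ + 𝔫. It follows that Y₀ + W is conjugate to X. Thus f_X has a critical point whose value is f_{Y₀}(x₀).

If 𝔮 ≠ 𝔤, then X is not in the Lie algebra of a compact subgroup, so this value is not zero. Equation (1.3) then gives the second alternative of Proposition 1.1; recall that the spectrum of ad(X) is symmetric about 0.

If 𝔮 = 𝔤, then the value is at least B(ν(x₁), X) > 0, and (1.3) again gives x, T and γ. In this case Ad(γ) lies both in a compact group and in the discrete group Ad(Γ). Some power of γ is therefore central, and an iterate of the orbit gives the first alternative.

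### c) Groups with a radical

Suppose now that G has a non-trivial radical and no non-trivial compact, connected, normal subgroup. Let N denote its nilradical. The maximal compact subgroup of N is a torus that is normal in G, so N is simply connected. Let A denote the center of N. It is a non-trivial vector group, closed and normal in G. By (L2) and Chapter II of [R], it meets Γ in a lattice.

This lattice gives the Lie algebra 𝔞 a rational structure that Γ preserves. The vector field X* has no zeros when X ∈ 𝔞 is non-zero. The third alternative of Proposition 1.1 therefore follows from (1.3) and the next proposition.

**Proposition 2.1:** *There is a non-zero, rational u ∈ 𝔞 such that f_u has a critical point.*

The proof uses three lemmas. Let U ⊂ 𝔞 be minimal among the non-zero, rational, G-invariant subspaces, and let ρ denote the representation of G on U. The bracket of 𝔤 with its radical lies in the Lie algebra of N, which acts trivially on U. The Lie algebra of ρ(G) is therefore 𝔰 ⊕ 𝔷, with 𝔰 semisimple and 𝔷 central. Let S denote the connected subgroup with Lie algebra 𝔰.

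**Lemma 2.2:** *Every element of 𝔷 is a semisimple endomorphism of U.*

***Proof of Lemma 2.2:*** For z ∈ 𝔷, let z_n denote its nilpotent part. It depends linearly on z and commutes with ρ(G).

Given γ ∈ Γ, write ρ(γ) = s exp(z) with s ∈ S and z ∈ 𝔷. The Γ-conjugates of ρ(γ) are integer matrices, so they form a closed, discrete set. Since Γ is cocompact, the G-conjugacy class of ρ(γ) is closed. Hence the S-conjugacy class of s is closed. By the Jacobson–Morozov theorem, the closure of this class contains the semisimple part of s. Thus s is semisimple. It follows that exp(z_n) is the unipotent part of the integer matrix ρ(γ), and so z_n is rational.

The elements z that occur in this way span 𝔷. Indeed, the universal cover of G maps homomorphically onto 𝔷, and the preimage of Γ in it is cocompact. The common kernel of all the z_n is therefore rational. It is also G-invariant and non-zero, so it is U. ∎

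Write each z ∈ 𝔷 as z_h + z_e, where the summands commute, are semisimple, and have respectively real and imaginary eigenvalues. Fix a Cartan decomposition 𝔰 = 𝔨_S ⊕ 𝔭_S.

There is an inner product on U for which 𝔨_S and the z_e are skew, while 𝔭_S and the z_h are symmetric. To obtain it, declare the joint eigenspaces of 𝔷 in U ⊗ ℂ to be orthogonal, give each a Hermitian product that is invariant under 𝔨_S + i𝔭_S, and take the real part.

Let K_S = exp(𝔨_S) ⊂ S, and let 𝕋 denote the closure of {exp(z_e) : z ∈ 𝔷}. The latter is a torus of orthogonal maps that commute with ρ(G). It need not lie in ρ(G). The polar decomposition of ρ(g) has the form

$$\rho(g) = \kappa(g)\,p(g), \tag{2.3}$$

where κ(g) ∈ K_S𝕋 and p(g) is symmetric and positive definite. Both factors depend continuously on g.

**Lemma 2.3:** *There are a non-zero, rational v ∈ U and a vector w ∈ 𝕋v such that H_*(M̃, {f_w < 0}; ℤ/2) ≠ 0.*

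***Proof of Lemma 2.3:*** Define μ: M̃ → U by f_X = ⟨μ, X⟩ for X ∈ U. The map (λ, x) → λμ(x) from (0, ∞) × M̃ to U is a submersion. Indeed, a vector X that is orthogonal to the image of its differential at (λ, x) has f_X = 0 and df_X = 0 at x, and so X = 0 by (1.2). The image of this map is therefore open. Choose x₀ so that μ(x₀) is a positive multiple of a non-zero, rational vector v.

By (1.1) and (2.3),

$$f_{\kappa(g)v}(gx_0) = \langle \mu(x_0),\, p(g)^{-1}v\rangle > 0 \quad\text{for all } g\in G. \tag{2.4}$$

This use of the polar decomposition is borrowed from Kempf and Ness [KN].

Let K ⊂ G denote a maximal compact subgroup, so that G/K is homeomorphic to some ℝ^d. By a theorem of Abels [A], the proper G-manifold M̃ has a continuous, equivariant map π: M̃ → G/K. This map is proper because the action on M̃ is cocompact. The bundle g → gπ(x₀) from G to G/K has a contractible base, and so it has a continuous section, σ.

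Introduce the compact manifold 𝒪 = K_S𝕋v and the closed set

$$P = \{(x, w) \in \tilde M\times \mathcal O : f_w(x) \ge 0\}. \tag{2.5}$$

The map (x, w) → π(x) from P to ℝ^d is proper. By (2.4), it has the section y → (σ(y)x₀, κ(σ(y))v). Consequently, the compactly supported sheaf cohomology H_c^d(P; ℤ/2) is not zero.

Now consider the Leray spectral sequence with compact supports for the projection P → 𝒪; see [Br]. The stalks of its coefficient sheaves are the groups H_c^q({f_w ≥ 0}; ℤ/2). One of these must be non-zero. By Alexander–Poincaré duality, it is isomorphic to H_{n−q}(M̃, {f_w < 0}; ℤ/2).

Finally, K_S ⊂ ρ(G). By (1.1), the vector w can therefore be moved into 𝕋v without changing this group. ∎

The vector w need not be rational. The next lemma says that f_w nonetheless inherits a compactness property from v. Let Γ_v ⊂ Γ denote the stabilizer of v, and let U′ ⊂ U denote the subspace that Γ_v fixes. This subspace is rational, and it contains w because 𝕋 commutes with ρ(Γ).

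**Lemma 2.4:** *For each C, the set where |f_w| + |df_w| ≤ C has compact image in M̃/Γ_v.*

***Proof of Lemma 2.4:*** There is a constant c > 0 such that |X*| ≥ c|X| on D for all X ∈ U. On γD it follows that

$$|w^*| \ge c\,|\rho(\gamma)^{-1}w| = c\,|\rho(\gamma)^{-1}v|. \tag{2.6}$$

The equality holds because 𝕋 is orthogonal and commutes with ρ(γ). The vectors ρ(γ)^{-1}v lie in a lattice. By (1.2) and (2.6), the set in question meets γD only if γ lies in one of finitely many cosets Γ_vγ. The set is also closed, and this proves the lemma. ∎

***Proof of Proposition 2.1:*** Represent a non-zero class from Lemma 2.3 by a singular chain. Fix β ≥ 1 and δ ∈ (0, ¼) so that f_w ≤ β on the chain and f_w ≤ −3δ on its boundary.

Let Σ denote the set where |f_w| ≤ β + 1 and |df_w| ≤ 1. By Lemma 2.4, there is a smooth, Γ_v-invariant function χ that equals 1 near Σ and has compact support in M̃/Γ_v. For u ∈ U′, set

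$$h = f_w + \chi\, f_{u-w}. \tag{2.7}$$

Take u to be rational, non-zero, and so close to w that |h − f_w| + |dh − df_w| < δ everywhere.

Suppose that f_u has no critical point, and consider the region where −2δ ≤ h ≤ β + δ. At points of this region that are not in Σ, the inequality |df_w| > 1 holds, and so |dh| > ½. Near Σ, the function h equals f_u. Since Σ/Γ_v is compact, |dh| has a positive lower bound on the whole region.

The metric is complete, so the downward gradient flow of h gives a deformation retraction of {h ≤ β + δ} onto {h ≤ −2δ}. The former set contains the chain. The latter contains its boundary and lies in {f_w < 0}. The class of the chain is then zero, which is a contradiction. ∎

This completes the proof of Proposition 1.1.

## 3. Changing the contact form

No symmetry is assumed in this section. Let a denote a contact form on M, and let 𝔠 denote a free homotopy class of loops. Closed orbits are taken to have positive period, and multiple covers are allowed.

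Say that the orbits in 𝔠 are *Morse–Bott with a single period* when the following hold. They all have the same period, T. Their initial points form a compact submanifold 𝒫 ⊂ M. The tangent space of 𝒫 at each point is the kernel of dφ_T − 1.

**Proposition 3.1:** *Suppose that 𝔠 is non-trivial and contains closed Reeb orbits of a, and that these are Morse–Bott with a single period. Then every contact form with the same kernel as a has a closed Reeb orbit.*

The proof uses the sandwich argument of Biran, Polterovich and Salamon [BPS]. There may be no symplectic filling of M in which to carry it out. As in [AFM], the assumption that the conclusion fails makes a filling unnecessary.

### a) A bound for holomorphic curves

Let b denote a contact form with Reeb field R_b, and let τ denote the first coordinate on ℝ × M. Fix a τ-invariant almost complex structure J that sends ∂/∂τ to R_b, preserves ker(b), and is compatible there with db. Use the metric dτ² + b² + db(·, J·).

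The next lemma is a version of a principle due to Hofer [H], which is used in the same way in [AFM]. A short proof is included.

**Lemma 3.2:** *Suppose that b has no closed Reeb orbit. Given E > 0, there exists L with the following property. Let u denote a J-holomorphic map to (−∞, 0] × M from a compact, connected surface with non-empty boundary. Suppose that τ = 0 on the boundary and that ∫ u\*d(e^τ b) ≤ E. Then τ > −L − 1 on the image of u.*

***Proof of Lemma 3.2:*** The induced area form is the sum of the non-negative forms dτ ∧ b and db. For a regular value t of τ∘u, let C_t denote the level curve, oriented as the boundary of {τ ≤ t}. Let e denote its unit tangent vector. Then b(e) = |∇τ|, and 1 − b(e)² is the ratio of db to the area form. Set

$$\ell(t) = \int_{C_t} b \quad\text{and}\quad \eta(t) = \mathrm{length}(C_t) - \ell(t) = \tfrac12\int_{C_t}|e - R_b|^2 . \tag{3.1}$$

By Stokes' theorem, ℓ(t) is the integral of db over {τ ≤ t}. Thus ℓ is non-decreasing and at most E. The coarea formula gives ∫ η(t) dt ≤ ∫ u\*db ≤ E.

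Suppose that u reaches the level −L − 1. There is then a regular value t ∈ [−L, 0] with η(t) ≤ 2E/L. The part of the curve where −L − 2 ≤ τ ≤ −L has area at most 3ℓ(t). The monotonicity formula bounds this area from below, so ℓ(t) ≥ c, where c > 0 depends only on b and J.

There exists λ₀ > 0 such that the integral of b around any loop of length less than λ₀ is at most half of the loop's length. The components of C_t that are shorter than λ₀ therefore contribute at most η(t) to ℓ(t).

For large L, it follows that some component has length between λ₀ and E + 1. The integral of |e − R_b|² over this component is at most 4E/L. If this happened for a sequence L → ∞, the Arzelà–Ascoli theorem would give a limit loop that is a closed orbit of R_b. ∎

### b) Floer homology

***Proof of Proposition 3.1:*** Suppose that b has the same kernel as a and has no closed orbit. It can be assumed that b is a positive multiple of a. Give (0, ∞) × M the symplectic form d(ra), and define the function r_b by r_b b = ra. Fix k ≥ 1 with k^{-1}r ≤ r_b ≤ kr.

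Fix a large constant C. Consider Hamiltonians H that equal 0 where r is small and equal C where r is large. The action of a loop is ∫ ra − ∫ H dt. Use almost complex structures that have the form in Section 3a outside a compact set, with τ = ln r_b.

The 1-periodic orbits in 𝔠 are not constant, so they lie in a compact set. The same is true of the Floer trajectories and continuation trajectories with a given energy bound. Indeed, these are holomorphic near both ends; the maximum principle applies where r is large, and Lemma 3.2 applies where r is small. Exactness rules out sphere bubbles.

The usual construction, as in Sections 4 and 5.2 of [BPS], therefore defines the Floer homology HF(H), with ℤ/2 coefficients, of the orbits in 𝔠 with positive action. It is defined when no orbit in 𝔠 has action zero, and it has the following properties.

- HF(H) = 0 if H has no 1-periodic orbit in 𝔠.
- If H ≥ H′, there is a homomorphism HF(H) → HF(H′), and these homomorphisms are compatible with composition.
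- This homomorphism is an isomorphism if there is a monotone homotopy from H to H′ along which no orbit in 𝔠 has action zero.
- If the orbits in 𝔠 with positive action all have the same action and form a Morse–Bott manifold, then HF(H) is the ℤ/2 homology of this manifold. This is Poźniak's theorem [P], applied to each component.

Fix a smooth, non-decreasing function θ that equals 0 on (0, 1] and equals 1 on [2, ∞). Require that θ(3/2) = ½, that θ″ > 0 on (1, 3/2), and that θ″ < 0 on (3/2, 2). For s ∈ [1, k²], set H_s = Cθ(r/s). Also set H_b = Cθ(r_b/k). Then

$$H_1 \ge H_b \ge H_{k^2}. \tag{3.2}$$

The Hamiltonian vector field of H_b is a multiple of R_b on each level set of r_b. Thus HF(H_b) = 0.

The Hamiltonian vector field of H_s is H_s′(r)R. Its orbits in 𝔠 occur where H_s′(r) = T, and their action is Tr − H_s(r). If C is large, there are exactly two such values of r for each s. The smaller lies where H_s is strictly convex, and its action is positive. The larger has action at most 2k²T − C/2, which is negative for large C.

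The orbits at the smaller value form a copy of 𝒫. This manifold is Morse–Bott for H_s, because H_s″ ≠ 0 there and φ_T preserves a.

It follows that HF(H_1) → HF(H_{k²}) is an isomorphism between non-zero groups. By (3.2), it factors through HF(H_b) = 0. This is a contradiction. ∎

## 4. The proofs of Theorems 1 and 2

***Proof of Theorem 1:*** The point x from Proposition 1.1 projects to a point on a closed Reeb orbit in M. ∎

***Proof of Theorem 2:*** Let G denote a transitive symmetry group that preserves ξ, with Γ ⊂ G as before. The stabilizer of a point is compact and preserves the coorientation of ξ, so it acts trivially on the annihilator of ξ. There is consequently an invariant contact form, a, with kernel ξ. Its Reeb flow commutes with G. Let x, T and γ be as in Proposition 1.1.

Suppose first that γ is central. Then φ_T(gx) = gγx = γgx for all g ∈ G, so φ_T is the identity on M. The Reeb flow is thus a positive loop of contactomorphisms. The main theorem of [AFM] asserts that if a compact contact manifold has such a loop, then each of its contact forms has a closed Reeb orbit. This settles the first alternative.

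In the other two alternatives, let 𝔠 denote the free homotopy class of the closed orbit. It is non-trivial because γ ≠ 1. Every loop in 𝔠 has a lift that runs from some point x′ to γx′. By Proposition 3.1, it is enough to prove that the orbits in 𝔠 are Morse–Bott with a single period.

*The period.* Suppose that φ_{T′}(x′) = γx′ with T′ > 0, and write x′ = gx. For all integers j and j′,

$$\gamma^{-j}\,g^{-1}\gamma^{j'}g\;x = \varphi_{j'T'-jT}(x). \tag{4.1}$$

Let j and j′ tend to infinity with j′T′ − jT bounded. Since the action is proper, the elements γ^{-j}g^{-1}γ^{j′}g stay in a compact subset of G.

In the second alternative, this implies that the ratio of the norms of Ad(γ^j) and Ad(γ^{j′}) is bounded above and below. Hence j − j′ is bounded, and T′ = T.

In the third alternative, write γ = exp(u) with u ∈ 𝔞. Then j′Ad(g^{-1})u − ju is bounded, so Ad(g^{-1})u = (T′/T)u. Now Ad(Γ)u lies in a lattice and Γ is cocompact, so Ad(G)u is bounded away from zero. Again T′ = T.

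*The Morse–Bott condition.* The set 𝒫 is compact, and it is locally the projection of the fixed point set of ψ = γ^{-1}∘φ_T. Let y denote a fixed point, and let 𝔨 denote the Lie algebra of its stabilizer. Since ψ(gy) = γ^{-1}gγy, the map Ad(γ^{-1}) preserves 𝔨 and induces dψ on the tangent space 𝔤/𝔨.

Each fixed vector of dψ is represented by a fixed vector of Ad(γ^{-1}) in 𝔤. In the second alternative, this holds because Ad(γ) is diagonalizable. In the third, it holds because Ad(γ^{-1}) − 1 maps 𝔤 into 𝔞, and 𝔞 ∩ 𝔨 = 0.

The kernel of dψ − 1 is therefore the tangent space at y to the orbit of the centralizer of γ. This orbit consists of fixed points of ψ. On the other hand, the implicit function theorem places all fixed points near y in a submanifold whose dimension is that of the kernel. The fixed point set thus coincides near y with the orbit, and its tangent space is the kernel of dψ − 1, as required. ∎
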